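\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\langle x\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[NLS with spatial white noise on $\R^2$: a short proof]
{A short proof of global well-posedness for the 2d nonlinear Schr\"odinger equation with multiplicative spatial white noise on the full space}
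\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Debussche, Liu, Tzvetkov and Visciglia on the defocusing nonlinear Schr\"odinger equation on $\R^2$ with a white noise potential. For every power nonlinearity, the gauge-transformed solutions of the mollified equations converge almost surely to the unique global solution of the renormalized equation. The proof needs no modified energies, no Strichartz estimates for a random propagator and no paracontrolled ansatz. The free $L^4$ Strichartz estimate and the conservation of energy show that the exponent in Gronwall's inequality is sublogarithmic in the mollification parameter, and this is enough to conclude.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{NLS with a white noise potential}
Let $\xi$ be a real white noise on $\R^2$ and let $p,\lambda>0$. The subject of this paper is the defocusing nonlinear Schr\"odinger equation (NLS)
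\begin{equation}\label{NLS}
i\partial_t u=\Delta u+\xi u-\lambda|u|^pu,\qquad u(0)=u_0 .
\end{equation}
The product $\xi u$ has no classical meaning, and the equation has to be renormalized.

On the torus $\T^2$, Debussche and Weber \cite{DW} solved the cubic equation through the substitution $v=e^Yu$, $\Delta Y=\xi$, which Hairer and Labb\'e \cite{HL} had used for the parabolic Anderson model. They bounded the mollified solutions in $H^2$ by applying Gronwall's lemma and the Brezis--Gallou\"et inequality \cite{BG} to the time derivative. Tzvetkov and Visciglia replaced this step by modified energies and reached $p\le3$ in \cite{TV1}. They then treated all higher powers in \cite{TV2} by adding Strichartz estimates for the random linear propagator.

On $\R^2$ the noise also grows at infinity. Debussche and Martin \cite{DM} adapted the argument of \cite{DW} to weighted spaces and obtained global solutions for $p<1$. The range $p\ge1$ is due to Debussche, Liu, Tzvetkov and Visciglia \cite{DLTV}, whose proof combines modified energies with a weighted Strichartz theory for the random propagator. Modified energies are used again in the study of the large torus limit by Liu and Tzvetkov \cite{LT}.

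A second line of work relies on paracontrolled calculus \cite{GUZ,MZ1}. In this way Mouzard and Zachhuber \cite{MZ2} recently proved Strichartz estimates for the limiting linear equation on the full space, and global well-posedness for a class of energy solutions without loss of regularity or localization.

Here we prove the main theorem of \cite{DLTV} without any of these tools. One estimate is added to the elementary scheme of \cite{DW,DM}, and it makes that scheme work for every $p>0$.

\subsection{Set-up and the main result}
Let $G\in C^\infty(\R^2\setminus\{0\})$ be real, supported in the unit ball, and equal to $\frac1{2\pi}\ln|x|$ near the origin. Then $\Delta G$ is the sum of the Dirac mass and a function $\varphi\in C_c^\infty$, so that
\[
Y=G*\xi\qquad\text{satisfies}\qquad \Delta Y=\xi+\varphi*\xi .
\]
Fix a smooth probability density $\rho$ supported in the unit ball, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. For $\eps\in(0,\frac12]$ we set $\xi_\eps=\rho_\eps*\xi$, $Y_\eps=\rho_\eps*Y$, $g_\eps=\rho_\eps*\nabla G$ and
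\[
Q_\eps=|\nabla Y_\eps|^2-c_\eps,\qquad c_\eps=\E|\nabla Y_\eps|^2=\|g_\eps\|_{L^2}^2 .
\]
For a real test function $\phi$, the product formula for Wiener--It\^o integrals \cite[Chapter 7]{Jan} gives
\begin{equation}\label{wick}
(Q_\eps,\phi)=\iint\Big(\int\phi(x)\,g_\eps(x-z_1)\cdot g_\eps(x-z_2)\,dx\Big)\,\xi(dz_1)\,\xi(dz_2).
\end{equation}
For $\eps=0$ we put $\xi_0=\xi$, $Y_0=Y$, $g_0=\nabla G$, and we define $Q_0$ by \eqref{wick}. This is the Wick square of $\nabla Y$. With
\[
V_\eps=Q_\eps-\varphi*\xi_\eps,\qquad \eps\in[0,\tfrac12],
\]
the renormalized form of \eqref{NLS} for $v=e^Yu$ is
\begin{equation}\label{NLSv}
i\partial_tv=\Delta v-2\nabla Y\cdot\nabla v+V_0v-\lambda e^{-pY}|v|^pv,\qquad v(0)=v_0,
\end{equation}
and its mollification is
\begin{equation}\label{NLSe}
i\partial_tv_\eps=\Delta v_\eps-2\nabla Y_\eps\cdot\nabla v_\eps+V_\eps v_\eps-\lambda e^{-pY_\eps}|v_\eps|^pv_\eps,\qquad v_\eps(0)=v_0 .
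\end{equation}
Both equations are understood in the sense of distributions. We write $H^s_\mu$ for the space of $f$ such that $\w^\mu f\in H^s(\R^2)$, where $\w=(1+|x|^2)^{1/2}$. The first statement concerns the mollified problem.

\begin{theorem}\label{thmreg}
There is an event $\Sigma$ of probability one on which the following holds. Let $p,\lambda,\delta_0>0$, $v_0\in H^2_{\delta_0}$, and
\[
1<s<2,\qquad 0<\bar\delta<\big(1-\tfrac s2\big)\min(\delta_0,1).
\]
For each $\eps\in(0,\frac12]$, problem \eqref{NLSe} has a unique solution $v_\eps\in C([0,\infty);H^s_{\bar\delta})$. For all $T,\delta>0$ there is $C(\omega)$, independent of $\eps$, such that
\begin{equation}\label{logbound}
\|v_\eps\|_{L^\infty((0,T);H^2_{-\delta})}\le C(\omega)|\ln\eps|^3 .
\end{equation}
\end{theorem}

The main result describes the limit $\eps\to0$.

\begin{theorem}\label{mainthm}
On the same event and under the same assumptions, problem \eqref{NLSv} has a unique solution $v\in C([0,\infty);H^s_{\bar\delta})$. There is $\kappa>0$ such that, for every $T>0$,
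\begin{equation}\label{rate}
\|v_\eps-v\|_{C([0,T];H^s_{\bar\delta})}\le C(\omega)\eps^\kappa,\qquad \eps\in(0,\tfrac12].
\end{equation}
Moreover $c_\eps=\frac1{2\pi}|\ln\eps|+O(1)$, the function $u_\eps=e^{-ic_\eps t}e^{-Y_\eps}v_\eps$ solves
\begin{equation}\label{NLSue}
i\partial_tu_\eps=\Delta u_\eps+\xi_\eps u_\eps-\lambda|u_\eps|^pu_\eps,\qquad u_\eps(0)=e^{-Y_\eps}v_0,
\end{equation}
and $e^{ic_\eps t}e^{Y_\eps}u_\eps\to v$ in $C([0,T];H^s_{\bar\delta})$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{DLTV}. The range $p<1$, the explicit range of $\bar\delta$ and the rate in \eqref{rate} require no extra work.

Let us explain the argument, ignoring the weights. Gronwall's lemma controls both $\partial_tv_\eps$ and the distance between two approximations, at the cost of a factor $e^{C\Lambda}$ with $\Lambda=\int_0^T\|v_\eps\|_{L^\infty}^p\,dt$. The coefficients of \eqref{NLSe} converge like a power of $\eps$, so it suffices to prove that $\Lambda=o(|\ln\eps|)$. This takes three steps.
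\begin{enumerate}
\item By conservation of energy, $v_\eps$ is bounded in $H^1$, and hence in the H\"older space $\cC^{-\gamma}$ for every $\gamma>0$.
\item The functions $\nabla Y_\eps$ and $V_\eps$ are \emph{pointwise} $O(|\ln\eps|^3)$. The energy bound alone therefore gives $(i\partial_t-\Delta)v_\eps=O(|\ln\eps|^3)$ in $L^2$. The free Strichartz estimate turns this into $\|v_\eps\|_{L^4_t\cC^{1/5}}\lesssim|\ln\eps|^3$.
\item We reach $L^\infty$ by interpolating between (1) and (2), and for small $\gamma$ the share of (2) is as small as we like. Hence $\Lambda\lesssim|\ln\eps|^{1/2}$, whatever the value of $p$.
\end{enumerate}

\begin{remark}
Several ingredients are borrowed, although we prove them below. The weighted energy estimate is that of \cite[Section 3]{DM}. The Gronwall estimates for differences and for the time derivative come from \cite{DW} and \cite[Section 4]{DM}, and the use of $\partial_tu$ to reach $H^2$ goes back to Kato \cite{Kato}. Time intervals whose length depends on the frequency are due to Burq--G\'erard--Tzvetkov \cite{BGT} and Koch--Tzvetkov \cite{KT}. They are applied to the random propagator in \cite{MZ1,TV2,DLTV}. An interpolation that lowers the power of $|\ln\eps|$ below one appears in \cite[Section 8]{DLTV}, after the $H^2$ bound has been obtained. The new point is that, by step (2), such an interpolation can be performed \emph{before} any $H^2$ bound is known. The $H^2$ bound is then a corollary.
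\end{remark}

\begin{remark}
Our sign for $G$ is that of \cite{DM}. It is the one that yields the identity $\Delta Y=\xi+\varphi*\xi$, which is also used in \cite{DLTV}. We do not recover the results of \cite{MZ2} on rougher data or on $\R^3$.
\end{remark}

\subsection{Notations}
Function spaces are over $\R^2$, and $(f,g)=\int f\bar g$ also denotes the pairing of $H^{-\sigma}$ with $H^\sigma$. We abbreviate $C([0,T];X)$ and $L^q((0,T);X)$ by $C_TX$ and $L^q_TX$. The letter $N$ ranges over $1,2,4,\dots$. Constants may depend on $\omega$, $T$, $p$, $\lambda$, $\delta_0$, $\|v_0\|_{H^2_{\delta_0}}$ and the exponents in the estimate at hand. They never depend on $\eps$, on $N$, or on the cut-off parameter $n$ introduced below. Decreasing $\delta_0$ if necessary, we assume that $\delta_0\le1$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the textbook facts that we use, and Section \ref{sec:stoch} proves the bounds on the noise. Sections \ref{sec:lin} and \ref{sec:nonlin} contain the linear and nonlinear estimates. The key step is Proposition \ref{prop:key}. The $H^2$ bound is deduced in Section \ref{sec:H2}, and the two theorems in Section \ref{sec:proof}.

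\section{Functional spaces and preliminary facts}\label{sec:prelim}

\subsection{Functional spaces}
Let $\Delta_N$ be Littlewood--Paley multipliers with real even symbols, supported in $\{|k|\le2\}$ for $N=1$ and in $\{N/2\le|k|\le2N\}$ otherwise. We set
\[
\|f\|_{L^q_\mu}=\|\w^\mu f\|_{L^q},\qquad
\|f\|_{\cB^\alpha_{q,\mu}}=\big\|\big(N^\alpha\|\Delta_Nf\|_{L^q_\mu}\big)_N\big\|_{\ell^q}.
\]
The second norm is equivalent to the Besov norm $\|\w^\mu f\|_{B^\alpha_{q,q}}$, see \cite[Theorem 6.5]{Tri}. Thus $H^\alpha_\mu=\cB^\alpha_{2,\mu}$. We write $\cC^\alpha_\mu=\cB^\alpha_{\infty,\mu}$, which for $0<\alpha<1$ is the usual weighted H\"older space. The index $\mu=0$ is omitted.

\subsection{Embeddings and product rules}
H\"older's inequality, in $x$ and then in $N$, gives for $\theta\in[0,1]$
\begin{equation}\label{interp}
\|f\|_{\cB^{(1-\theta)\alpha+\theta\beta}_{q,(1-\theta)\mu+\theta\nu}}\le\|f\|_{\cB^{\alpha}_{q,\mu}}^{1-\theta}\|f\|_{\cB^{\beta}_{q,\nu}}^{\theta}.
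\end{equation}
The following facts reduce to the unweighted ones in \cite[Chapters 1 and 2]{BCD} by moving the weight inside the norm. The gradient maps $\cB^\alpha_{q,\mu}$ to $\cB^{\alpha-1}_{q,\mu}$, and
\begin{equation}\label{embed}
\cB^\alpha_{q,\mu}\subset\cC^{\alpha-2/q}_\mu,\qquad \cC^\alpha_\mu\subset L^\infty_\mu\ \ (\alpha>0),\qquad H^{1-2/q}_\mu\subset L^q_\mu\ \ (2\le q<\infty).
\end{equation}
Products are continuous bilinear maps in the following cases:
\begin{align}
\|fg\|_{\cB^\alpha_{q,\mu+\nu}}&\lesssim\|f\|_{\cC^\sigma_\mu}\|g\|_{\cB^\alpha_{q,\nu}},&&|\alpha|<\sigma,\label{prod1}\\
\|fg\|_{H^{-\sigma}_{\mu+\nu}}&\lesssim\|f\|_{\cC^{-\alpha}_\mu}\|g\|_{H^\sigma_\nu},&&0<\alpha<\sigma.\label{prod2}
\end{align}

\subsection{Two classical results on the Schr\"odinger equation}
The first is Strichartz's inequality \cite{Str},
\begin{equation}\label{strichartz}
\|e^{it\Delta}f\|_{L^4(\R\times\R^2)}\lesssim\|f\|_{L^2}.
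\end{equation}
The second is the $H^2$ theory of NLS, see \cite{Kato} and \cite[Chapters 4--6]{Caz}. If $U\in C_c^\infty(\R^2)$ is real and $p,\lambda>0$, then for every datum in $H^2$ the equation
\begin{equation}\label{classical}
i\partial_tu=\Delta u+Uu-\lambda|u|^pu
\end{equation}
has a unique solution $u\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$, and the energy $\int\big(|\nabla u|^2-U|u|^2+\frac{2\lambda}{p+2}|u|^{p+2}\big)$ is conserved. We use no quantitative information about this solution.

\section{Stochastic bounds}\label{sec:stoch}

Bounds of the following kind are known from \cite{HL,DM,DLTV}. We give direct proofs, including the pointwise estimate \eqref{X3} on which our argument rests.

\subsection{Estimates in classical spaces}
Since $-|k|^2\hat G=1+\hat\varphi$ and $G\in L^1$, we have $|\hat G(k)|+|\hat\varphi(k)|\lesssim\langle k\rangle^{-2}$. By Plancherel's formula,
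\begin{equation}\label{ceps}
c_\eps=\frac1{(2\pi)^2}\int\frac{|1+\hat\varphi(k)|^2}{|k|^2}\,|\hat\rho(\eps k)|^2\,dk=\frac1{2\pi}|\ln\eps|+O(1).
\end{equation}

\begin{prop}\label{prop:Y}
Let $X=Y$ or $X=\varphi*\xi$, and put $X_\eps=\rho_\eps*X$, $X_0=X$. Almost surely, for all $\alpha\in(0,1)$, $\delta>0$ and $\eps\in[0,\frac12]$,
\begin{align}
\|X_\eps\|_{\cC^\alpha_{-\delta}}+\|e^{|X_\eps|}\|_{L^\infty_{-\delta}}&\lesssim1,\label{X1}\\
\|X_\eps-X\|_{\cC^\alpha_{-\delta}}&\lesssim\eps^{(1-\alpha)/2},\label{X2}\\
\|\nabla X_\eps\|_{L^\infty_{-\delta}}&\lesssim|\ln\eps|^{3/2}\qquad(\eps>0).\label{X3}
\end{align}
\end{prop}

\begin{proof}
By the decay of $\hat G$ and $\hat\varphi$, the centered Gaussian variables $Z_N(x)=N\Delta_NX(x)$ have variances bounded in $N$ and $x$. Hence, for small $a>0$,
\[
K=\sum_NN^{-1}\int\langle y\rangle^{-3}e^{aZ_N(y)^2}\,dy
\]
has finite expectation. Fix $\omega$ such that $K<\infty$. Let $\psi$ be a Schwartz function with $\hat\psi=1$ on $\{|k|\le2\}$, and let $\psi_N=N^2\psi(N\cdot)$. Then $Z_N=\psi_N*Z_N$ and $|\psi_N(x-y)|\lesssim N^2\w^3\langle y\rangle^{-3}$. By Jensen's inequality,
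\[
\exp\Big(\frac{aZ_N(x)^2}{\|\psi\|_{L^1}^2}\Big)\le\int\frac{|\psi_N(x-y)|}{\|\psi\|_{L^1}}\,e^{aZ_N(y)^2}\,dy\lesssim KN^3\w^3 .
\]
We take logarithms, and then use $\nabla Z_N=\nabla\psi_N*Z_N$, to obtain
\begin{equation}\label{blocks}
N|\Delta_NX(x)|+|\nabla\Delta_NX(x)|\lesssim\sqrt{\ln(2N)}\sqrt{\ln(2\w)} .
\end{equation}
Since $\rho_\eps$ is a probability density supported in the unit ball, $X_\eps$ also satisfies \eqref{blocks}. This gives the first bound in \eqref{X1}. Summing over $N$ gives $|X_\eps(x)|\lesssim\sqrt{\ln(2\w)}$, and hence the second. From \eqref{blocks}, the mean value theorem and $\|\nabla\rho_\eps\|_{L^1}\lesssim\eps^{-1}$, we also get
\begin{align*}
\|\Delta_N(X_\eps-X)\|_{L^\infty_{-\delta}}&\lesssim\min(\eps,N^{-1})\sqrt{\ln(2N)},\\
\|\nabla\Delta_NX_\eps\|_{L^\infty_{-\delta}}&\lesssim\min\big(1,(\eps N)^{-1}\big)\sqrt{\ln(2N)}.
\end{align*}
The first line implies \eqref{X2}. The second, summed over $N$, implies \eqref{X3}.
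\end{proof}

\subsection{Estimates at negative regularity}

\begin{prop}\label{prop:Q}
Almost surely, for all $\delta>0$ and $\eps\in(0,\frac12]$, we have $Q_0\in\cC^{-2/3}_{-\delta}$ and
$\|Q_\eps-Q_0\|_{\cC^{-2/3}_{-\delta}}\lesssim\eps^{1/5}$.
\end{prop}

\begin{proof}
For real functions $\phi,f,h$, and with $\check f(x)=f(-x)$, the inequalities of H\"older and Young give
\begin{align}
\Big\|\int\phi(x)f(x-z_1)h(x-z_2)\,dx\Big\|_{L^2_{z_1,z_2}}^2
&=\int(\phi*\check\phi)(f*\check f)(h*\check h)\notag\\
&\le\|\phi*\check\phi\|_{L^2}\|f*\check f\|_{L^4}\|h*\check h\|_{L^4}\notag\\
&\le\|\phi\|_{L^{4/3}}^2\|f\|_{L^{8/5}}^2\|h\|_{L^{8/5}}^2 .\label{kernel}
\end{align}
The function $g_0$ has compact support, $|g_0(x)|\lesssim|x|^{-1}$ and $|\nabla g_0(x)|\lesssim|x|^{-2}$. Treating $|x|\le2|y|$ and $|x|>2|y|$ separately, we find $\|g_0(\cdot-y)-g_0\|_{L^{8/5}}\lesssim|y|^{1/4}$. Since $g_\eps=\int\rho(y)g_0(\cdot-\eps y)\,dy$, it follows that
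\[
\|g_\eps\|_{L^{8/5}}\lesssim1,\qquad\|g_\eps-g_\eta\|_{L^{8/5}}\lesssim|\eps-\eta|^{1/4},\qquad\eps,\eta\in[0,\tfrac12].
\]
In \eqref{wick}, take for $\phi$ a translate of the kernel of $\Delta_N$, so that $\|\phi\|_{L^{4/3}}\lesssim N^{1/2}$. The $L^m(\Omega)$ norm of a double Wiener--It\^o integral is at most $C_m$ times the $L^2$ norm of its kernel \cite[Theorem 5.10 and Chapter 7]{Jan}. By \eqref{kernel} and bilinearity,
\[
\E|\Delta_NQ_\eps(x)|^m\lesssim N^{m/2},\qquad\E|\Delta_N(Q_\eps-Q_\eta)(x)|^m\lesssim N^{m/2}|\eps-\eta|^{m/4}.
\]
Choose $m\ge24$ with $m\delta>2$, and let $\cB=\cB^{-7/12}_{m,-\delta}$. This separable Banach space embeds in $\cC^{-2/3}_{-\delta}$. Integrating in $x$ and summing over $N$, we get $\E\|Q_\eps\|_\cB^m\lesssim1$ and $\E\|Q_\eps-Q_\eta\|_\cB^m\lesssim|\eps-\eta|^{m/4}$.

By Kolmogorov's criterion \cite[Theorem 3.3]{DPZ}, the process $(Q_\eps)_{\eps\in[0,1/2]}$ has a modification that is H\"older continuous in $\cB$ of any order less than $\frac14-\frac1m$, and in particular of order $\frac15$. Almost surely the modification agrees with $Q_\eps$ at all rational $\eps$. It then agrees at all $\eps$, because $\eps\mapsto|\nabla Y_\eps|^2-c_\eps$ is continuous from $(0,\frac12]$ to $\mathcal D'$. We conclude by letting $\delta$ run through a sequence tending to $0$.
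\end{proof}

\subsection{The family of coefficients}
Let $\Sigma$ be the event on which Propositions \ref{prop:Y} and \ref{prop:Q} hold. We fix $\omega\in\Sigma$, and the rest of the paper is deterministic.

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\chi_n=\chi(\cdot/n)$ for $n\ge1$ and $\chi_\infty=1$. By a \emph{pair} we mean
\[
(A,V)=(\chi_nY_\eps,\chi_nV_\eps),\qquad\eps\in[0,\tfrac12],\quad n\in\N\cup\{\infty\}.
\]
The functions $\chi_n$ are bounded in $\cC^1$, and they tend to $1$ in $\cC^1_{-\delta}$ for every $\delta>0$. We combine the two propositions with \eqref{prod1}, \eqref{ceps} and the inequality $|e^a-e^b|\le|a-b|(e^a+e^b)$. For $\alpha\in(0,1)$, $\delta>0$ and $a\in\R$ this gives, uniformly over all pairs,
\begin{align}
\|A\|_{\cC^\alpha_{-\delta}}+\|e^{aA}\|_{\cC^\alpha_{-\delta}}+\|V\|_{\cC^{-2/3}_{-\delta}}&\lesssim1,\label{AV1}\\
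\|\nabla A\|_{L^\infty_{-\delta}}+\|V\|_{L^\infty_{-\delta}}&\lesssim|\ln\eps|^3\qquad(\eps>0).\label{AV2}
\end{align}
For $s\in(1,\frac54]$ and $\mu>0$, we measure the distance between two pairs by
\[
d_{s,\mu}=\|A_1-A_2\|_{\cC^{(3-s)/2}_{-\mu}}+\|V_1-V_2\|_{\cC^{-2/3}_{-\mu}} .
\]
If the pairs have parameters $(\eps_1,n_1)$ and $(\eps_2,n_2)$, the same facts show that
\begin{align}
&d_{s,\mu}\to0&&\text{if $\eps_1=\eps_2$ and $n_1,n_2\to\infty$},\label{d1}\\
&d_{s,\mu}\lesssim\eps_1^{(s-1)/4}&&\text{if $\eps_2\le\eps_1$ and $n_1=n_2$}.\label{d2}
\end{align}

\section{Linear estimates}\label{sec:lin}

\subsection{The operator associated with a pair}
We write
\[
\cH_{A,V}=\Delta-2\nabla A\cdot\nabla+V .
\]

\begin{lemma}\label{lem:H}
Let $s\in(1,\frac54]$, $\mu>0$ and $f\in H^s_\mu$. For all pairs,
\begin{gather}
\|\cH_{A,V}f\|_{H^{s-2}}+\|e^{-2A}f\|_{H^{2-s}}\lesssim\|f\|_{H^s_\mu},\label{H1}\\
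\|(\cH_{A_1,V_1}-\cH_{A_2,V_2})f\|_{H^{s-2}}\lesssim d_{s,\mu}\|f\|_{H^s_\mu},\label{H2}\\
\im(\cH_{A,V}f,e^{-2A}f)=0.\label{H3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{prod2},
\[
\|\nabla A\cdot\nabla f\|_{H^{1-s}}\lesssim\|A\|_{\cC^{(3-s)/2}_{-\mu}}\|f\|_{H^s_\mu},\qquad
\|Vf\|_{H^{-3/4}}\lesssim\|V\|_{\cC^{-2/3}_{-\mu}}\|f\|_{H^{3/4}_\mu},
\]
and the same holds for differences of coefficients. Since $s-2\le-\frac34\le1-s$, this gives \eqref{H2} and the first bound in \eqref{H1}. The second follows from \eqref{prod1} and \eqref{AV1}, as $0<2-s<1$.

If $\eps>0$ and $f\in C_c^\infty$, an integration by parts gives
\begin{equation}\label{form}
(\cH_{A,V}f,e^{-2A}f)=\int\big(V|f|^2-|\nabla f|^2\big)e^{-2A}\in\R .
\end{equation}
By \eqref{H1} and density, \eqref{H3} holds for all $f\in H^s_\mu$ when $\eps>0$. Now let $\eps\to0$ with $n$ fixed. Then $\cH_{A,V}f$ converges strongly in $H^{s-2}$, by \eqref{H2} and \eqref{d2}. The function $e^{-2A}f$ converges locally uniformly and stays bounded in $H^{2-s}$, so it converges weakly there. This proves \eqref{H3} for $\eps=0$.
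\end{proof}

\subsection{A free Strichartz estimate}
The following lemma, in the spirit of \cite{BGT,KT}, is our only use of dispersion. It does not involve the noise.

\begin{lemma}\label{lem:free}
If $f\in C_TH^2\cap C^1([0,T];L^2)$, then
\[
\|f\|_{L^4_T\cC^{1/5}}\lesssim M:=\|f\|_{C_TH^1}+\|(i\partial_t-\Delta)f\|_{C_TL^2}.
\]
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $N$ intervals of equal length. On such an interval $I$, with left endpoint $t_I$, Duhamel's formula and \eqref{strichartz} give
\[
\|\Delta_Nf\|_{L^4(I\times\R^2)}\lesssim\|\Delta_Nf(t_I)\|_{L^2}+\int_I\|(i\partial_t-\Delta)f\|_{L^2}\,dt\lesssim N^{-1}M .
\]
Adding the fourth powers, we get $\|\Delta_Nf\|_{L^4_TL^4}\lesssim N^{-3/4}M$. Bernstein's inequality then gives $\|\Delta_Nf\|_{L^4_TL^\infty}\lesssim N^{-1/4}M$. Multiply by $N^{1/5}$ and sum over $N$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

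To each pair we associate the equation
\begin{equation}\label{NLSAV}
i\partial_tv=\cH_{A,V}v-\lambda\cN_A(v),\qquad\cN_A(v)=e^{-pA}|v|^pv .
\end{equation}
For $n=\infty$ this is \eqref{NLSv} or \eqref{NLSe}. We also set
\[
\Lambda_\mu(v)=\int_0^T\|v(t)\|_{L^\infty_\mu}^p\,dt .
\]

\subsection{A stability estimate}
Let $s\in(1,\frac54]$ and $\mu>0$. By \eqref{AV1} we have the pointwise bounds $e^{-pA}\lesssim\w^{p\mu}$ and $|e^{-pA_1}-e^{-pA_2}|\lesssim d_{s,\mu}\w^{(p+1)\mu}$. Since $H^s_\mu\subset L^\infty_\mu$, they imply
\begin{align}
|\cN_A(f)-\cN_A(g)|&\lesssim\big(\|f\|_{L^\infty_\mu}^p+\|g\|_{L^\infty_\mu}^p\big)|f-g|,\label{N1}\\
\|\cN_{A_1}(f)-\cN_{A_2}(f)\|_{L^2}&\lesssim d_{s,\mu}\|f\|_{H^s_\mu}^{p+1}.\label{N2}
\end{align}
Together with Lemma \ref{lem:H}, this shows that the right-hand side of \eqref{NLSAV}, with values in $H^{s-2}$, is jointly continuous in the pair and in $v\in H^s_\mu$. There are two consequences. A solution in $C_TH^s_\mu$ belongs to $C^1([0,T];H^{s-2})$. Also, if a sequence of solutions converges in $C_TH^s_\mu$ and their pairs converge for $d_{s,\mu}$, then the limit solves the limiting equation.

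The next estimate will give the bound on the time derivative, the limits $n\to\infty$ and $\eps\to0$, and uniqueness.

\begin{prop}\label{prop:stab}
Let $s\in(1,\frac54]$ and $\mu>0$. For $j=1,2$, let $v_j\in C_TH^s_\mu$ solve \eqref{NLSAV} with the pair $(A_j,V_j)$. Put $r=v_1-v_2$ and $R=1+\max_j\|v_j\|_{C_TH^s_\mu}$. Then, with $C$ independent of the solutions,
\[
\|e^{-A_1}r\|_{C_TL^2}^2\le\big(\|e^{-A_1}r(0)\|_{L^2}^2+CT\,d_{s,\mu}R^{p+2}\big)\,e^{C\Lambda_\mu(v_1)+C\Lambda_\mu(v_2)} .
\]
\end{prop}

\begin{proof}
We have $i\partial_tr=\cH_{A_1,V_1}r-\lambda\big(\cN_{A_1}(v_1)-\cN_{A_1}(v_2)\big)+S$, where
\[
S=(\cH_{A_1,V_1}-\cH_{A_2,V_2})v_2-\lambda\big(\cN_{A_1}(v_2)-\cN_{A_2}(v_2)\big).
\]
By \eqref{H2} and \eqref{N2}, $\|S\|_{H^{s-2}}\lesssim d_{s,\mu}R^{p+1}$. The function $r$ is $C^1$ in $H^{s-2}$, and by \eqref{H1} the function $e^{-2A_1}r$ is continuous in $H^{2-s}$ with norm $O(R)$. We may therefore divide the identity
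\[
\|e^{-A_1}r(t')\|_{L^2}^2-\|e^{-A_1}r(t)\|_{L^2}^2=\re\big(r(t')-r(t),e^{-2A_1}(r(t')+r(t))\big)
\]
by $t'-t$ and let $t'\to t$. Using \eqref{H3} and \eqref{N1}, we obtain
\begin{align*}
\frac d{dt}\|e^{-A_1}r\|_{L^2}^2&=2\im(i\partial_tr,e^{-2A_1}r)\\
&\le C\big(\|v_1\|_{L^\infty_\mu}^p+\|v_2\|_{L^\infty_\mu}^p\big)\|e^{-A_1}r\|_{L^2}^2+Cd_{s,\mu}R^{p+2}.
\end{align*}
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Energy estimates}
From here to the end of Section \ref{sec:H2} we take $\eps>0$ and $n<\infty$, so that $A,V\in C_c^\infty$. The substitution $u=e^{-A}v$ turns \eqref{NLSAV} into \eqref{classical} with
\begin{equation}\label{U}
U=V+\Delta A-|\nabla A|^2 .
\end{equation}
Hence \eqref{NLSAV} has a solution $v=v_{\eps,n}\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ with $v(0)=v_0$. By \eqref{form}, its conserved energy can be written as
\begin{equation}\label{energy}
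\|e^{-A}\nabla v\|_{L^2}^2-(Vv,e^{-2A}v)+\frac{2\lambda}{p+2}\|u\|_{L^{p+2}}^{p+2}.
\end{equation}

\begin{prop}\label{prop:energy}
If $\sigma\in[0,1]$ and $\mu<(1-\sigma)\delta_0$, then $\|v_{\eps,n}\|_{L^\infty_TH^\sigma_\mu}\lesssim1$.
\end{prop}

\begin{proof}
Fix $m\in(0,\delta_0)$, and put $E(t)=\|e^{-A}\nabla v(t)\|_{L^2}$ and $W(t)=\|u(t)\|_{L^2_m}$. For $k\ge1$, the bounded weight $w=\min(\w^m,k)$ satisfies $|\nabla w|\le1$. Since $\im(\bar u\nabla u)=\im(\bar ue^{-A}\nabla v)$, equation \eqref{classical} gives
\[
\frac d{dt}\|wu\|_{L^2}^2=-4\im\int w\bar u\,e^{-A}\nabla w\cdot\nabla v\le4E\|wu\|_{L^2}.
\]
Integrating and letting $k\to\infty$, we find that $W$ is locally bounded and
\begin{equation}\label{W}
W(t)\le W(0)+2\int_0^tE(\tau)\,d\tau .
\end{equation}
Next, by \eqref{prod1}, \eqref{prod2}, \eqref{interp} and \eqref{AV1},
\begin{align*}
|(Vv,e^{-2A}v)|&\lesssim\|Vv\|_{H^{-3/4}}\|e^{-2A}v\|_{H^{3/4}}\lesssim\|v\|_{H^{3/4}_{m/8}}^2\\
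&\lesssim\|v\|_{H^1_{-m/8}}^{3/2}\|v\|_{L^2_{7m/8}}^{1/2}\lesssim(E+W)^{3/2}W^{1/2}.
\end{align*}
At $t=0$, the quantities $E$, $W$ and $\|u\|_{L^{p+2}}$ are $O(\|v_0\|_{H^1_{\delta_0}})$, so the energy \eqref{energy} is $O(1)$. As $\lambda>0$, its conservation gives $E^2\lesssim1+(E+W)^{3/2}W^{1/2}$, and thus $E\lesssim1+W$. By \eqref{W} and Gronwall's lemma, $E+W\lesssim1$ on $[0,T]$. Since $m<\delta_0$ is arbitrary, \eqref{AV1} now gives the cases $\sigma=0$ and $\sigma=1$. The others follow from \eqref{interp}.
\end{proof}

Since $v$ is continuous in $H^2$ and bounded in $L^2_m$ for every $m<\delta_0$, inequality \eqref{interp} also shows that
\begin{equation}\label{cont}
v\in C_TH^s_\mu\qquad\text{for }0<s<2\text{ and }\mu<(1-\tfrac s2)\delta_0 .
\end{equation}

\subsection{The sublogarithmic bound}
We come to the key estimate.

\begin{prop}\label{prop:key}
There is $\nu\in(0,\delta_0/4)$, depending only on $p$ and $\delta_0$, such that
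\[
\Lambda_\nu(v_{\eps,n})\lesssim|\ln\eps|^{1/2}.
\]
\end{prop}

\begin{proof}
For $0<\mu<\delta_0/(p+1)$, we get from \eqref{AV1}, \eqref{embed} and Proposition \ref{prop:energy} that
\[
\|\cN_A(v)\|_{L^2}\lesssim\|v\|_{L^{2p+2}_\mu}^{p+1}\lesssim\|v\|_{H^{p/(p+1)}_\mu}^{p+1}\lesssim1 .
\]
By \eqref{AV2} and the bound on $v$ in $H^1_{-\delta/2}$, it follows that for every $\delta>0$
\begin{equation}\label{forcing}
\|(i\partial_t-\Delta)v\|_{C_TL^2_{-\delta}}=\|-2\nabla A\cdot\nabla v+Vv-\lambda\cN_A(v)\|_{C_TL^2_{-\delta}}\lesssim|\ln\eps|^3 .
\end{equation}
Moreover $\|[\Delta,\w^{-\delta}]v\|_{L^2}\lesssim\|v\|_{H^1_{-\delta}}\lesssim1$. Lemma \ref{lem:free}, applied to $f=\w^{-\delta}v$, therefore gives
\begin{equation}\label{gain}
\|v\|_{L^4_T\cC^{1/5}_{-\delta}}\lesssim|\ln\eps|^3 .
\end{equation}
Now choose
\[
\theta=\frac1{6(p+1)},\qquad\delta=\frac{\theta\delta_0}{10},\qquad\nu=(1-2\theta)\delta .
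\]
By \eqref{embed} and Proposition \ref{prop:energy}, $\|v(t)\|_{\cC^{-\theta/5}_\delta}\lesssim\|v(t)\|_{H^{1-\theta/5}_\delta}\lesssim1$. Hence, by \eqref{interp},
\[
\|v(t)\|_{L^\infty_\nu}\lesssim\|v(t)\|_{\cC^{\theta^2/5}_\nu}\le\|v(t)\|_{\cC^{-\theta/5}_\delta}^{1-\theta}\|v(t)\|_{\cC^{1/5}_{-\delta}}^\theta\lesssim\|v(t)\|_{\cC^{1/5}_{-\delta}}^\theta .
\]
We raise this to the power $p$ and integrate in time. Since $p\theta\le\frac16$, H\"older's inequality and \eqref{gain} give $\Lambda_\nu(v)\lesssim|\ln\eps|^{3p\theta}\lesssim|\ln\eps|^{1/2}$.
\end{proof}

This value of $\nu$ is fixed from now on. By \eqref{cont}, $v_{\eps,n}\in C_TH^{5/4}_\nu$.

\section{$H^2$ a-priori bound}\label{sec:H2}

\begin{prop}\label{prop:H2}
For every $\delta>0$,
\begin{equation}\label{H2bound}
\|v_{\eps,n}\|_{C_TH^2_{-\delta}}\lesssim|\ln\eps|^3\,e^{C\Lambda_\nu(v_{\eps,n})}.
\end{equation}
Consequently, for $s\in(1,2)$ and $\mu<(1-\frac s2)\delta_0$,
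\begin{equation}\label{Hsbound}
\|v_{\eps,n}\|_{C_TH^s_\mu}\lesssim e^{C|\ln\eps|^{1/2}}.
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:stab} on $[0,T-h]$ to $v(\cdot+h)$ and $v$, with $(s,\mu)=(\frac54,\nu)$. These two solutions have the same pair, so
\[
\|e^{-A}(v(t+h)-v(t))\|_{L^2}\le\|e^{-A}(v(h)-v(0))\|_{L^2}\,e^{C\Lambda_\nu(v)}.
\]
We divide by $h$ and let $h\to0$. By the equation at $t=0$, \eqref{AV1}, \eqref{AV2} and $v_0\in H^2_{\delta_0}$, we have $\|e^{-A}\partial_tv(0)\|_{L^2}\lesssim|\ln\eps|^3$. Thus
\[
\|\partial_tv\|_{C_TL^2_{-\delta}}\lesssim\|e^{-A}\partial_tv\|_{C_TL^2}\lesssim|\ln\eps|^3e^{C\Lambda_\nu(v)} .
\]
By \eqref{forcing}, $\Delta v$ obeys the same bound. Since $\|v\|_{H^2_{-\delta}}\lesssim\|\Delta v\|_{L^2_{-\delta}}+\|v\|_{H^1_{-\delta}}$, this proves \eqref{H2bound}. For \eqref{Hsbound}, insert Proposition \ref{prop:key} into \eqref{H2bound}, and interpolate with the bound in $L^2_m$, taking $m$ close to $\delta_0$ and $\delta$ small.
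\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $s$ and $\bar\delta$ be as in Theorem \ref{thmreg}, and write $d=d_{5/4,\nu}$. Both limits come from the following lemma.

\begin{lemma}\label{lem:cauchy}
There is $\vartheta>0$, independent of $T$, such that for $0<\eps/2\le\eta\le\eps\le\frac12$ and $n,n'\in\N$,
\[
\|v_{\eps,n}-v_{\eta,n'}\|_{C_TH^s_{\bar\delta}}\lesssim d^{\vartheta}e^{C|\ln\eps|^{1/2}},
\]
where $d$ is the distance between the two corresponding pairs.
\end{lemma}

\begin{proof}
Let $r$ be the difference, so that $r(0)=0$, and note that $|\ln\eta|\le2|\ln\eps|$. Propositions \ref{prop:stab} and \ref{prop:key}, together with \eqref{Hsbound}, give
\[
\|r\|_{C_TL^2_{-\nu}}\lesssim d^{1/2}e^{C|\ln\eps|^{1/2}}.
\]
Choose $s'\in(s,2)$ and $\mu'$ with $\bar\delta<\mu'<(1-\frac{s'}2)\delta_0$. For small $\vartheta>0$, inequality \eqref{interp} gives $\|r\|_{H^s_{\bar\delta}}\lesssim\|r\|_{L^2_{-\nu}}^{2\vartheta}\|r\|_{H^{s'}_{\mu'}}^{1-2\vartheta}$. The last factor is controlled by \eqref{Hsbound}.
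\end{proof}

The lemma holds for every admissible $(s,\bar\delta)$. The convergences below therefore also take place in $C_TH^{5/4}_\nu$, where we can pass to the limit in \eqref{NLSAV}.

\subsection{Proof of Theorem \ref{thmreg}: existence and uniqueness}
Fix $\eps\in(0,\frac12]$. By Lemma \ref{lem:cauchy} with $\eta=\eps$ and by \eqref{d1}, the sequence $(v_{\eps,n})_n$ is Cauchy in $C_TH^s_{\bar\delta}$ for every $T$. Its limit $v_\eps\in C([0,\infty);H^s_{\bar\delta})$ solves \eqref{NLSe}.

Two solutions in this class with the same datum coincide. Indeed, Proposition \ref{prop:stab} applies with the exponents $(\min(s,\frac54),\bar\delta)$ and with two identical pairs. The same argument gives uniqueness for \eqref{NLSv}, which corresponds to the pair $(Y,V_0)$.

\subsection{Proof of Theorem \ref{mainthm}}
Take $n=n'$ in Lemma \ref{lem:cauchy}. By \eqref{d2} we have $d\lesssim\eps^{1/16}$, uniformly in $n$. Letting $n\to\infty$, we obtain for $\eps/2\le\eta\le\eps$
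\[
\|v_\eps-v_\eta\|_{C_TH^s_{\bar\delta}}\lesssim\eps^{\vartheta/16}e^{C|\ln\eps|^{1/2}}\lesssim\eps^\kappa,\qquad\kappa=\vartheta/32 .
\]
For a general $\eta\in(0,\eps)$, we add these bounds along the finite chain $\eps,\eps/2,\eps/4,\dots,\eta$, and find again $\|v_\eps-v_\eta\|_{C_TH^s_{\bar\delta}}\lesssim\eps^\kappa$. Hence the whole family $v_\eps$ converges, as $\eps\to0$, to some $v\in C([0,\infty);H^s_{\bar\delta})$, and \eqref{rate} holds. By \eqref{d2}, $v$ solves \eqref{NLSv}. Its uniqueness was proved above.

For the pair $(Y_\eps,V_\eps)$, the potential \eqref{U} equals $\xi_\eps-c_\eps$. Therefore $u_\eps=e^{-ic_\eps t}e^{-Y_\eps}v_\eps$ solves \eqref{NLSue}. The convergence of $e^{ic_\eps t}e^{Y_\eps}u_\eps=v_\eps$ is \eqref{rate}, and the asymptotic formula for $c_\eps$ is \eqref{ceps}. \qed

\subsection{Proof of Theorem \ref{thmreg}: the logarithmic bound}
Since $H^{5/4}_\nu\subset L^\infty_\nu$, we have $\Lambda_\nu(v_{\eps,n})\to\Lambda_\nu(v_\eps)$ as $n\to\infty$. By \eqref{H2bound} and the weak lower semicontinuity of the norm,
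\[
\|v_\eps\|_{L^\infty_TH^2_{-\delta}}\lesssim|\ln\eps|^3e^{C\Lambda_\nu(v_\eps)} .
\]
By \eqref{rate} with $(s,\bar\delta)=(\frac54,\nu)$, the family $(v_\eps)_{\eps\in(0,1/2]}$ is bounded in $C_TH^{5/4}_\nu$. Hence $\Lambda_\nu(v_\eps)\lesssim1$, and \eqref{logbound} follows. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BG} H. Brezis, T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

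\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{DLTV} A. Debussche, R. Liu, N. Tzvetkov, N. Visciglia, \emph{Global well-posedness of the 2D nonlinear Schr\"odinger equation with multiplicative spatial white noise on the full space}, Probab. Theory Related Fields 189 (2024), 1161--1218. Numbering refers to arXiv:2301.10825.

\bibitem{DM} A. Debussche, J. Martin, \emph{Solution to the stochastic Schr\"odinger equation on the full space}, Nonlinearity 32 (2019), 1147--1174.

\bibitem{DW} A. Debussche, H. Weber, \emph{The Schr\"odinger equation with spatial white noise potential}, Electron. J. Probab. 23 (2018), no. 28.

\bibitem{GUZ} M. Gubinelli, B. Ugurcan, I. Zachhuber, \emph{Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020), 82--149.

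\bibitem{HL} M. Hairer, C. Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$}, Electron. Commun. Probab. 20 (2015), no. 43.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge Tracts in Mathematics 129, Cambridge Univ. Press, 1997.

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} H. Koch, N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no. 26, 1449--1464.

\bibitem{LT} R. Liu, N. Tzvetkov, \emph{Large torus limit of global dynamics of the two-dimensional dispersive Anderson model}, arXiv:2511.00971.

\bibitem{MZ1} A. Mouzard, I. Zachhuber, \emph{Strichartz inequalities with white noise potential on compact surfaces}, arXiv:2104.07940.

\bibitem{MZ2} A. Mouzard, I. Zachhuber, \emph{Nonlinear Schr\"odinger equations with spatial white noise potential on full space for $d\le3$}, arXiv:2604.15226.

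\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{Tri} H. Triebel, \emph{Theory of function spaces III}, Monographs in Mathematics 100, Birkh\"auser, 2006.

\bibitem{TV1} N. Tzvetkov, N. Visciglia, \emph{Two dimensional nonlinear Schr\"odinger equation with spatial white noise potential and fourth order nonlinearity}, arXiv:2006.07957.

\bibitem{TV2} N. Tzvetkov, N. Visciglia, \emph{Global dynamics of the $2d$ NLS with white noise potential and generic polynomial nonlinearity}, arXiv:2204.03280.

\end{thebibliography}

\end{document}
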